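# The motivic Galois group of one-motives and the formula of Serre and Fröhlich

Claude

*Autonomous unpublished manuscript*

**Abstract.** The identity component of the motivic Galois group of the Tannakian category $\mathcal M_k$ generated by one-motives over a field $k\subset\mathbb C$ is described explicitly. It depends only on the cardinality of $k$. The description is used to compute the discriminant and the Hasse–Witt invariant of the de Rham realization of every orthogonal object of $\mathcal M_k$, with no hypothesis on $k$. For Artin motives this is the formula of Serre and Fröhlich. When $k$ has virtual cohomological dimension (vcd) at most two, it determines the de Rham form of a polarized motive up to isometry.

&nbsp;

The trace form of a finite separable algebra is a twist of the unit form by a permutation representation of the Galois group. Serre [S1] computed its Hasse–Witt invariant from that representation, and Fröhlich [Fr] did the same for all orthogonal Artin representations. In motivic terms both results concern the torsor which compares the Betti and de Rham realizations of Artin motives. For motives of positive dimension this torsor is not given by a Galois representation. Flicker [F] characterized it for one-motives over fields of vcd $\le 1$. He pointed out that no description of its structure group was available, and proposed the study of fields of vcd $\le2$. We describe the connected part of the group, and deduce a formula valid over all fields.

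Fix a subfield $k$ of $\mathbb C$. Let $\overline k$ be its algebraic closure in $\mathbb C$, and put $\Gamma=\operatorname{Gal}(\overline k/k)$. As in [F], $\mathcal M_k$ is the Tannakian category generated by the one-motives over $k$, with absolute Hodge cycles as morphisms. Write $H_B$, $H_{\rm DR}$, $H_\ell$ for the realizations. Put
$$G=\operatorname{Aut}^\otimes(H_B),\qquad P=\operatorname{Isom}^\otimes(H_B\otimes k,H_{\rm DR}).$$
Then $G$ is an affine group scheme over $\mathbb Q$, and $P$ is a $G$-torsor over $k$. The group $G_\sigma$ of [F] is $G\times_{\mathbb Q}k$.

Hodge cycles on abelian varieties and on one-motives are absolute ([D3], [Br]; see also [A]). Hence there is an exact sequence
$$1\to G^0\to G\to\Gamma\to1,$$
in which $G^0$ is the group of $\mathcal M_{\overline k}$. It is the projective limit of the Mumford–Tate groups of the one-motives over $\overline k$. The $\ell$-adic realization gives a section $\rho_\ell:\Gamma\to G(\mathbb Q_\ell)$. The $\Gamma$-torsor $P/G^0$ is given by the identity cocycle $\gamma\mapsto\gamma$ (see [DM], §6, and [F]).

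Let $R$ be the maximal pro-reductive quotient of $G^0$. It is the group of the motives of abelian varieties over $\overline k$. Their Hodge structures are given by a homomorphism $h:\mathbb S\to R_{\mathbb R}$, where $\mathbb S=\operatorname{Res}_{\mathbb C/\mathbb R}\mathbb G_m$. No proper $\mathbb Q$-subgroup of $R$ contains the image of $h$. Let $\mu$ be the associated Hodge cocharacter.

The quotient $R/R^{\rm der}$ is the *Serre group* $S$, whose representations are the polarizable Hodge structures with commutative Mumford–Tate group ([DM], §6; [M], §1). It is the projective limit of tori $S^K$, indexed by the CM fields $K$. Each lattice $X_*(S^K)$ is generated by the Galois conjugates of the image $\mu_S$ of $\mu$.

By a *type* we mean an isomorphism class of Shimura data $t=(H,X)$ with $H$ adjoint and $\mathbb Q$-simple, of one of Deligne's kinds $A,B,C,D^{\mathbb R},D^{\mathbb H}$ ([D2], 2.3.8). Deligne attaches to it a covering $H^\natural$ of $H$, which is simply connected except in the case $D_n^{\mathbb H}$, $n\ge4$. In that case $H^\natural_{\mathbb C}$ is a product of copies of $SO_{2n}$, permuted transitively by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. In a factor which is not compact over $\mathbb R$, the Hodge cocharacter is the coweight $(\frac12,\dots,\frac12,\pm\frac12)$. We use two results of [D2], 2.3.7–2.3.13 (see also [M], §1).

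**(I)** Each simple factor of the adjoint Mumford–Tate group of a complex abelian variety belongs to a type. The derived Mumford–Tate group is a quotient of the product of the corresponding groups $H^\natural$.

**(II)** For each type $(H,X)$ there is a Shimura datum with a symplectic embedding, with adjoint datum $(H,X)$ and derived group $H^\natural$.

For each type $t=(H_t,X_t)$ choose a special point $x_t\in X_t$. It defines a homomorphism $S\to H_t$, hence an action of $S$ on $H_t^\natural$ by conjugation.

**Theorem 1.** *Let $I$ be a set of the same cardinality as $k$.*

*(a) There is an isomorphism*
$$R\simeq\Big(\prod_t(H_t^\natural)^I\Big)\rtimes S,$$
*the product ranging over all types, which takes $\mu$ to a conjugate of $\mu_S$.*

*(b) Put $\mathfrak v=\prod_WW^I$, where $W$ ranges over the irreducible rational representations of $R$ of Hodge type $\{(-1,0),(0,-1)\}$. Let $\mathfrak z$ be the largest quotient of the completed exterior square of $\mathfrak v$ which is a product of copies of $\mathbb Q(1)$. Then $G^0\simeq U\rtimes R$, where $U$ is pro-unipotent and*
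$$\operatorname{Lie}U=\mathfrak v\oplus\mathfrak z\oplus\mathbb Q(1)^I.$$
*The last two summands are central, and the bracket on $\mathfrak v$ is the projection to $\mathfrak z$.*

Thus $\mathcal M_{\overline k}$, together with its Betti realization, its Tate object and its Hodge numbers, depends only on the cardinality of $k$.

We turn to the torsor. An *orthogonal motive* is an object $M$ of $\mathcal M_k$ with a nondegenerate symmetric pairing $q:M\otimes M\to\mathbf 1$. Then $V=H_B(M)$ is a quadratic space over $\mathbb Q$, and $H_{\rm DR}(M)$ is the twist of $V\otimes k$ by $P$. Put
$$m=\frac12\sum_{p\ \rm odd}\dim\operatorname{Gr}_F^pH_{\rm DR}(M).$$
This is an integer, since $q$ pairs $\operatorname{Gr}_F^p$ with $\operatorname{Gr}_F^{-p}$.

Write $H^i(k)$ for $H^i(\Gamma,\mathbb Z/2)$. A form $\langle a_1,\dots,a_n\rangle$ has the invariants $w_1=\sum(a_i)$ in $H^1(k)$ and $w_2=\sum_{i<j}(a_i)(a_j)$ in $H^2(k)$. We write $w_i(V)$ for $w_i(V\otimes k)$.

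Let $\widetilde O(V)$ be the double cover of $O(V)$ generated by the unit vectors in the Clifford algebra, where $v^2=q(v,v)$. Let $r_\ell:\Gamma\to O(V)(\mathbb Q_\ell)$ be the action on $H_\ell(M)$, and put $w_1(r_\ell)=\det r_\ell$. The Stiefel–Whitney class $w_2(r_\ell)\in H^2(k)$ is the class of the pullback of $\widetilde O(V)(\overline{\mathbb Q}_\ell)$ by $r_\ell$. The connecting map of $\widetilde O(V)$ is the spinor norm
$$\operatorname{sn}:O(V)(\mathbb Q_\ell)\to\mathbb Q_\ell^\times/\mathbb Q_\ell^{\times2}.$$
Finally, let $\chi_\ell$ be the cyclotomic character. Let $c_\ell\in H^2(k)$ be the obstruction to the existence of a square root of $\chi_\ell$ with values in $\overline{\mathbb Q}_\ell^\times$.

**Theorem 2.** *Let $M$ be an orthogonal motive in $\mathcal M_k$, where $k$ is any subfield of $\mathbb C$.*

*(a) There is a unique continuous homomorphism $s:\Gamma\to\mathbb Q^\times/\mathbb Q^{\times2}$ with finite image such that $\operatorname{sn}\circ\, r_\ell=\chi_\ell^m\,s$ for every prime $\ell$.*

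*(b) Write $s=\prod_ia_i^{s_i}$ with $a_i\in\mathbb Q^\times$ and $s_i\in H^1(k)$, and put $\operatorname{sp}(M)=\sum_i(a_i)\,s_i\in H^2(k)$. Then for every $\ell$,*
$$w_1(H_{\rm DR}(M))=w_1(V)+w_1(r_\ell),$$
$$w_2(H_{\rm DR}(M))=w_2(V)+w_1(V)\,w_1(r_\ell)+w_2(r_\ell)+\operatorname{sp}(M)+m\,c_\ell .$$
*In particular $w_2(r_\ell)+m\,c_\ell$ is independent of $\ell$.*

Call $M$ *polarized* if it is pure and $q$ polarizes its Hodge structure at every complex embedding of $k$. For an ordering $\xi$ of $k$, let $\iota_\xi\in\Gamma$ be an involution which fixes a real closure at $\xi$.

**Corollary.** *Suppose that $\operatorname{vcd}(k)\le2$ and that $M$ is polarized. Up to isometry, $H_{\rm DR}(M)$ is the only quadratic form over $k$ of rank $\dim V$ which has the invariants given in Theorem 2 and has signature $\operatorname{tr}r_\ell(\iota_\xi)$ at each ordering $\xi$.*

Theorem 1 builds on several earlier results. The simple factors which can occur were found by Satake and Deligne [D2]. Milne [M] characterized the group $R$ for $k=\mathbb C$. The unipotent radical attached to a single one-motive was determined by Bertolin [Be] and Jossen [J]. The shape of (a) is the one proposed by Arthur [Ar] for the full motivic Galois group. What we add is the determination of all the multiplicities and of the bracket, over every algebraically closed field.

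For Artin motives $m=0$, and Theorem 2 is the formula of [S1] and [Fr]. For $k=\mathbb Q$ the torsor $P$ was studied by Wintenberger [W] in the CM case, and by Blasius–Borovoi [BB] when no factor of kind $D^{\mathbb H}$ occurs. Cassou-Noguès and Morin [CM] express the Hasse–Witt invariant of an orthogonal motive through the boundary class of its period torsor. Theorem 2 evaluates this class.

The cyclotomic term is due to T. Saito. He conjectured a formula of this kind for the whole middle cohomology of a variety, and proved it in several cases [Sa]. Theorem 2 applies to arbitrary direct summands, including those cut out by Hodge cycles not known to be algebraic. Its proof lifts $M$ to a spin group, as in the construction of Kuga and Satake and its generalization by Patrikis [Pa]. The factors of kind $D^{\mathbb H}$ are not simply connected, so they might obstruct the lifting. The Proposition below shows that they never do.

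*Proof of Theorem 1.* Say that a point $x$ of a Shimura datum of abelian type is *defined over $\overline k$* if its image in the Shimura variety is a $\overline k$-point of the canonical model. Suppose that the datum has a symplectic embedding. The maps from its Shimura variety to the Siegel variety and to the adjoint Shimura variety have finite fibers, and they are defined over $\overline{\mathbb Q}$. Hence:

$(*)$ *The abelian variety attached to $x$ descends to $\overline k$ if and only if the image of $x$ in the adjoint datum is defined over $\overline k$.*

A point $x$ of a type $(H,X)$ is called *generic* if it factors through no proper $\mathbb Q$-subgroup of $H$. Let $x$ be generic and defined over $\overline k$. By real approximation, an $H(\mathbb Q)$-conjugate of $x$ lifts to the datum of (II). By $(*)$ we get an abelian variety $A_x$ over $\overline k$. Its Mumford–Tate group has derived group $H^\natural$, and its adjoint pair is isomorphic to $(H,x)$.

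Write $R^{\rm ad}=\prod_{c\in C}H_c$ as a product of $\mathbb Q$-simple groups. Let $h_c$ be the component of $h$ in $H_c$. By (I), the factor $H_c$ belongs to a type. The point $h_c$ is generic, and it is defined over $\overline k$ by $(*)$.

Again by (I), there is a surjection $\prod_cH_c^\natural\to R^{\rm der}$. The action of $R$ on $H_1(A_{h_c})$ gives a homomorphism $R^{\rm der}\to H_c^\natural$. It lies over the projection to $H_c$, since a homomorphism from $R$ is determined by the image of $h$. Together these homomorphisms form a left inverse of the surjection. Therefore
$$R^{\rm der}=\prod_{c\in C}H_c^\natural .$$

There are at most $|k|$ abelian varieties over $\overline k$, so $|C|\le|k|$. On the other hand, the Lemma below gives $|k|$ generic points of $X_t$ which are defined over $\overline k$ and pairwise inequivalent under $\operatorname{Aut}(H_t)(\mathbb Q)$. Their abelian varieties $A_x$ give distinct factors $H_c$. So each type occurs exactly $|k|$ times.

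Put $R_c=R/\prod_{c'\ne c}H_{c'}^\natural$. This is an extension of $S$ by $H_c^\natural$, and $R$ is the fiber product of the $R_c$ over $S$. Let $t$ be the type of $c$. By real approximation we may identify $H_c$ with $H_t$ so that $h_c$ and $x_t$ lie in the same component of $X_t$. Then $gh_cg^{-1}=x_t$ for some $g\in H_c^\natural(\mathbb R)$.

The homomorphism $ghg^{-1}:\mathbb S\to R_{c,\mathbb R}$ defines a polarizable Hodge structure on each representation of $R_c$. It factors through the inverse image of a maximal $\mathbb Q$-torus of $H_c$, and that inverse image is commutative. Hence it comes from a homomorphism $S\to R_c$. Comparing Hodge homomorphisms, we see that this is a section of $R_c\to S$, and that its image in $H_c$ is the map defined by $x_t$. These sections together prove (a).

We now prove (b). The functor $\operatorname{Gr}^W$ gives a Levi decomposition $G^0=U\rtimes R$. Consider a one-motive whose realization has graded pieces $L$, $H_1(A)$ and $Y(1)$, where $R$ acts trivially on $L$ and $Y$. The Lie algebra of $U$ acts on it through
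$$\operatorname{Hom}(L,H_1(A))\oplus\operatorname{Hom}(H_1(A),Y(1))\oplus\operatorname{Hom}(L,Y(1)).$$
One-motives generate the category. Hence $\operatorname{Lie}U=\mathfrak u_1\oplus\mathfrak u_2$, where $\mathfrak u_i$ has weight $-i$. The summand $\mathfrak u_2$ is central, and it is a product of copies of $\mathbb Q(1)$.

For $a\in A(\overline k)$, the one-motive $[\mathbb Z\to A]$ with $1\mapsto a$ defines an $R$-map $f_a:\mathfrak u_1\to H_1(A)$. It is additive in $a$ and functorial in $A$. We claim that $a\mapsto f_a$ is a bijection
$$A(\overline k)\otimes\mathbb Q\longrightarrow\operatorname{Hom}_R(\mathfrak u_1,H_1(A)),\tag{1}$$
where Hom denotes continuous maps. If $f_a=0$, the mixed Hodge structure of the one-motive splits, so $a$ is a torsion point ([D1], 10.1.3). This proves injectivity.

The components of $\mathfrak u_1$ in $\operatorname{Hom}(H_1(A),Y(1))$ are given in the same way by points of the dual variety $A^\vee$. So the maps $f_b$, for all points $b$ of all abelian varieties $B$, separate the elements of $\mathfrak u_1$. A continuous $R$-map $f:\mathfrak u_1\to H_1(A)$ therefore factors through finitely many of them. Taking a product, we may assume it factors through a single $f_b$. By semisimplicity, $f=\phi\circ f_b$ for an $R$-map $\phi:H_1(B)\to H_1(A)$. Such a map belongs to $\operatorname{Hom}(B,A)\otimes\mathbb Q$. Thus $f=f_{\phi(b)}$, and (1) is bijective.

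For $A\ne0$ the space $A(\overline k)\otimes\mathbb Q$ has dimension $|k|$ ([FJ], Theorem 10.1). Each $W$ in (b) is the homology of a simple complex abelian variety. The adjoint Hodge homomorphism of that variety is a product of some of the $h_c$, so the variety descends to $\overline k$ by $(*)$. It now follows from (1) that $\mathfrak u_1\simeq\mathfrak v$.

The bracket induces a map $\mathfrak z\to\mathfrak u_2$. To see that it is injective, take a continuous $R$-equivariant alternating form $\psi:\mathfrak v\times\mathfrak v\to\mathbb Q(1)$. We must show that $\psi$ factors through the bracket. It factors through a finite dimensional quotient $H_1(A)$ of $\mathfrak v$. By (1), after multiplying $\psi$ by a nonzero integer, we can write
$$\psi(x,y)=\langle f_a(x),f_b(y)\rangle-\langle f_a(y),f_b(x)\rangle,\qquad a\in A(\overline k),\quad b\in A^\vee(\overline k).$$
Let $E$ be the extension of $A$ by $\mathbb G_m$ defined by $b$, and lift $a$ to $E(\overline k)$. On the resulting one-motive $[\mathbb Z\to E]$, the commutator $[x,y]$ acts as $\pm\psi(x,y)\in\operatorname{Hom}(\mathbb Q,\mathbb Q(1))$. So $\psi$ factors through the bracket.

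Consequently $\mathfrak u_2=\mathfrak z\oplus\mathbb Q(1)^J$ for some set $J$, and counting one-motives gives $|J|\le|k|$. The algebra $\mathfrak v\oplus\mathfrak z$ acts trivially on the Kummer motives $[\mathbb Z\to\mathbb G_m]$. These embed $\overline k^\times\otimes\mathbb Q$ in the continuous dual of $\mathbb Q^J$. Hence $|J|=|k|$. $\square$

*Proof of Theorem 2.* Let $\mathcal E$ be a central extension by $\mu_2$, defined over $\mathbb Q$, of an algebraic quotient of $G$. We attach to it three invariants:

- $a(\mathcal E)\in H^2(k)$, the image of the class of $P$ under the connecting map;
- $b_\ell(\mathcal E)\in H^2(k)$, the class of the pullback of $\mathcal E(\overline{\mathbb Q}_\ell)$ by $\rho_\ell$;
- $s_\ell(\mathcal E):\Gamma\to H^1(\mathbb Q_\ell,\mu_2)$, the composite of $\rho_\ell$ with the connecting map over $\mathbb Q_\ell$.

They do not change when the quotient is enlarged. They are additive for the Baer sum of extensions.

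Let $\mathcal O$ be the pullback of $\widetilde O(V)$. Then $b_\ell(\mathcal O)=w_2(r_\ell)$ and $s_\ell(\mathcal O)=\operatorname{sn}\circ\,r_\ell$. The determinant $G\to\mu_2$ factors through $\Gamma$, so it takes the class of $P$ to $w_1(r_\ell)$. This proves the formula for $w_1$.

Springer's formula ([Sp]; see also [S1], [Fr]) states that the twist of a form $V$ by a class $z\in H^1(k,O(V))$ has Hasse–Witt invariant $w_2(V)+w_1(V)\det(z)+\delta(z)$. Here $\delta$ is the connecting map of $\widetilde O(V)$. Thus
$$w_2(H_{\rm DR}(M))=w_2(V)+w_1(V)\,w_1(r_\ell)+a(\mathcal O).\tag{2}$$

Let $\tau:G\to\mathbb G_m$ be the character of $\mathbb Q(1)$. Let $\mathcal T$ be the pullback by $\tau$ of the squaring map of $\mathbb G_m$. By Hilbert's Theorem 90 and the definitions,
$$a(\mathcal T)=0,\qquad b_\ell(\mathcal T)=c_\ell,\qquad s_\ell(\mathcal T)=\chi_\ell .\tag{3}$$

We claim that the Baer sum $\mathcal E=\mathcal O+m\mathcal T$ splits over $G^0_{\mathbb C}$. By Theorem 1, $G^0$ is the limit of algebraic groups
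$$Q=U_1\rtimes\Big(\prod_{c\in C_1}H_c^\natural\rtimes S^K\Big),$$
with $U_1$ unipotent and $C_1$ finite. Take $Q$ large enough to act on $V$ and on $\mathbb Q(1)$. The extension defines a homomorphism $\varphi:\pi_1(Q(\mathbb C))\to\mathbb Z/2$, and it splits if $\varphi=0$.

A cocharacter of $SO(V)$ lifts to the spin group exactly when the sum of its positive weights is even. For a cocharacter $\lambda$ of $Q$, let $N(\lambda)$ be the number of its odd weights on $V$, counted with multiplicity. Then
$$\varphi(\lambda)=\tfrac12N(\lambda)+m\langle\tau,\lambda\rangle \pmod 2 .$$
This expression is unchanged when $\lambda$ is replaced by a conjugate or by a Galois conjugate.

The group $\pi_1(Q(\mathbb C))$ is the product of $X_*(S^K)$ and the groups $\pi_1(H_c^\natural(\mathbb C))$. We have $N(\mu)=2m$ and $\langle\tau,\mu\rangle=\pm1$, so $\varphi(\mu)=0$. Since $\mu_S$ is conjugate to $\mu$, the map $\varphi$ vanishes on all Galois conjugates of $\mu_S$. Hence it vanishes on $X_*(S^K)$.

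It remains to consider a factor of kind $D^{\mathbb H}$. Its fundamental group is generated by the Galois conjugates of $\lambda=(1,0,\dots,0)$, taken in a noncompact factor $SO_{2n}$. Here $\langle\tau,\lambda\rangle=0$, and $N(\lambda)$ is divisible by $4$ by the Proposition below. So $\varphi=0$, which proves the claim.

Choose an algebraic quotient $G_1$ of $G$ so large that $\mathcal E$ is an extension of $G_1$ which splits over $G^0_{1,\mathbb C}$. Then $\mathcal E^0\to G_1^0$ is an isomorphism. Hence $\mathcal E$ is the pullback of its group of components $F=\pi_0(\mathcal E)$. The finite étale $\mathbb Q$-group $F$ is a central extension by $\mu_2$ of the constant group $\Delta=\pi_0(G_1)$, which is a finite quotient of $\Gamma$.

For $\gamma\in\Gamma$ choose a lift $\tilde\gamma\in F(\overline{\mathbb Q})$ of its image in $\Delta$, depending only on that image. Define $\kappa$ by $\tilde\gamma\tilde\delta=\kappa(\gamma,\delta)\widetilde{\gamma\delta}$. Let $s$ be the composite of $\Gamma\to\Delta$ with the connecting homomorphism $\Delta\to H^1(\mathbb Q,\mu_2)$. Since $\rho_\ell$ is a section of $G\to\Gamma$, we have
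$$b_\ell(\mathcal E)=[\kappa],\qquad s_\ell(\mathcal E)=s\tag{4}$$
for every $\ell$. With (3) this proves the existence assertion in (a). Uniqueness holds because a rational number which is a square in every $\mathbb Q_\ell$ is a square.

The image of $P$ in $H^1(k,\Delta)$ is given by the projection $\Gamma\to\Delta$. So $a(\mathcal E)$ is represented by the cocycle
$$(\gamma,\delta)\longmapsto\tilde\gamma\cdot\gamma(\tilde\delta)\cdot\widetilde{\gamma\delta}^{\,-1}
=\kappa(\gamma,\delta)\,\frac{\gamma\big(\sqrt{s(\delta)}\big)}{\sqrt{s(\delta)}}
=\kappa(\gamma,\delta)\prod_i\Big(\frac{\gamma(\sqrt{a_i})}{\sqrt{a_i}}\Big)^{s_i(\delta)} .$$
Thus $a(\mathcal E)=[\kappa]+\operatorname{sp}(M)$. By (3), (4) and additivity,
$$a(\mathcal O)=w_2(r_\ell)+m\,c_\ell+\operatorname{sp}(M).$$
Substituting in (2) completes the proof. $\square$

*Proof of Corollary.* If $\operatorname{vcd}(k)\le2$, the ideal $I^3k$ of the Witt ring is torsion free. Quadratic forms over $k$ are then classified by rank, $w_1$, $w_2$ and signatures ([EL]; see also [BP]). So only the signatures remain to be computed.

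The pair $(M,q)$ is defined over a finitely generated subfield $k_0$ of $k$. The signature and the trace are locally constant on the space of orderings of $k_0$. The archimedean orderings are dense in that space ([F], proof of the Theorem). We may therefore assume that $k=\mathbb R$.

Then $r_\ell(\iota_\xi)$ is the involution $F_\infty$ of $V$, and $H_{\rm DR}(M)=V_{\mathbb R}^+\oplus\sqrt{-1}\,V_{\mathbb R}^-$, where $V^\pm$ are the eigenspaces of $F_\infty$. The Weil operator $C$ is an involution commuting with $F_\infty$, and $q(x,Cx)>0$ for real $x\neq0$. Hence the signature is $\operatorname{tr}(CF_\infty)$. Now $F_\infty$ exchanges $V^{p,-p}$ with $V^{-p,p}$, and $C=1$ on $V^{0,0}$. So $\operatorname{tr}(CF_\infty)=\operatorname{tr}F_\infty$. $\square$

The count of the simple factors in Theorem 1 rested on the next statement.

**Lemma.** *For each type $(H,X)$, the generic points of $X$ which are defined over $\overline k$ fall into at least $|k|$ classes under $\operatorname{Aut}(H)(\mathbb Q)$.*

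*Proof.* Let $Y$ be a component of a Shimura variety as in (II), at a neat level. It is defined over a number field and carries an abelian scheme.

We use a theorem of Serre and Noot ([N], §1): an abelian scheme over a normal, geometrically irreducible variety over a number field has a closed fiber with the same Mumford–Tate group as the generic fiber. Apply this to the product family over $Y^n$. We obtain $x_1,\dots,x_n\in X$, defined over $\overline{\mathbb Q}$, such that $(x_1,\dots,x_n)$ factors through no proper $\mathbb Q$-subgroup of $H^n$. These points are generic. No two are equivalent, since otherwise the pair would factor through the graph of an automorphism. As $n$ is arbitrary, this proves the lemma for countable $k$.

Suppose that $k$ is uncountable. Take an irreducible curve in $Y$, defined over $\overline{\mathbb Q}$, which passes through a point with generic Mumford–Tate group. The points of $Y$ with smaller Mumford–Tate group lie in a countable union of proper analytic subvarieties, none of which contains the curve. So only countably many of them lie on the curve. The curve has $|k|$ points over $\overline k$, and $\operatorname{Aut}(H)(\mathbb Q)$ is countable. The lemma follows. $\square$

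The last statement to be proved is the parity assertion needed in Theorem 2.

**Proposition.** *Let $V$ be a self-dual representation of $R_{\mathbb C}$. Let $SO_{2n}$ be a noncompact factor of a group $H_c^\natural$ of kind $D^{\mathbb H}_n$, and let $\lambda=(1,0,\dots,0)$ be its first coordinate cocharacter. Then the number of odd weights of $\lambda$ on $V$ is divisible by $4$.*

*Proof.* For a representation $W$, let $N(W)$ be the number of odd weights of $\lambda$ on $W$. The Weyl group of $SO_{2n}$ contains the changes of an even number of signs, one of which takes $\lambda$ to $-\lambda$. Hence $N(W)$ is even. Also $N(W^\vee)=N(W)$.

The irreducible constituents of $V$ which are not self-dual occur in dual pairs, and each pair contributes a multiple of $4$. So we may assume that $V$ is irreducible and self-dual.

Replace $R$ by a sufficiently large algebraic quotient, and write its complex Lie algebra as $\mathfrak{so}_{2n}\oplus\mathfrak r$. Then $V=W_1\otimes W_2$, where $W_1$ is a representation of $SO_{2n}$ and $W_2$ is a self-dual representation of $\mathfrak r$. We have $N(V)=N(W_1)\dim W_2$. This is divisible by $4$ if $\dim W_2$ is even.

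Suppose that $\dim W_2$ is odd. Its weights are symmetric about $0$, so $0$ is one of them. For every weight $\chi=(\chi_1,\dots,\chi_n)\in\mathbb Z^n$ of $W_1$, the pair $(\chi,0)$ is then a weight of $V$. The weights of the Hodge cocharacter on $V$ are integers, so
$$\tfrac12(\chi_1+\dots+\chi_{n-1}\pm\chi_n)\in\mathbb Z .$$
If $\chi_1$ is odd, some other coordinate of $\chi$ is therefore odd too.

Since $n\ge3$, the even sign changes alter the signs of these two coordinates independently. The orbit of $\chi$ under the even sign changes thus has at least $4$ elements, and its size is a power of $2$. All its members have odd first coordinate and the same multiplicity in $W_1$. Summing over the orbits, we find that $N(W_1)$ is divisible by $4$. $\square$

*Remark 1.* Serre asked whether the derived group of the full motivic Galois group is simply connected ([S2], 8.1). For $\mathcal M_{\overline k}$ it is not, and Theorem 1 shows that the failure comes only from the factors of kind $D^{\mathbb H}$. The Proposition says that spin coverings do not detect this failure. This is why Theorem 2 needs no hypothesis like that of [BB].

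*Remark 2.* These results fall short of a complete determination of $(G,P)$. Theorem 1 does not describe the action of $\Gamma$ on the set of simple factors, which encodes the fields of definition of isogeny classes. Theorem 2 gives no information on the invariants of $H_{\rm DR}(M)$ of degree at least three, which are needed when $\operatorname{vcd}(k)>2$. Both proofs use that Hodge cycles on one-motives are absolute, so they leave open the connectedness question for general motives discussed in [F], Remark 1.
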